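\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the entropy jump for isotropic random vectors with a spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\renewcommand{\thefootnote}{}
\footnotetext{2020 \emph{Mathematics Subject Classification}: 94A17, 60F05.}
\footnotetext{\emph{Key words and phrases}: Entropy jump, Fisher information, score function, spectral gap, central limit theorem.}
\renewcommand{\thefootnote}{\arabic{footnote}}

\begin{abstract}
We give a short proof of the dimension-free entropy jump of Ball and Nguyen. It doubles their constant and does not use log-concavity. The argument is an application of Bessel's inequality to the coordinates of the score, in a basis that diagonalizes the Fisher information matrix. We also show that the same idea gives a dimension-free rate $1/n$ in the entropic central limit theorem under a spectral gap.
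\end{abstract}

\section{Introduction}

The entropy of a random vector $X$ in $\R^d$ with density $f$ is
$$\Ent(X)=-\int_{\R^d}f\log f .$$
We call $X$ \emph{isotropic} when $\E X=0$ and $\E[X_jX_k]=\delta_{jk}$ for all $j,k$. In that case $\Ent(X)\le\Ent(G)$, where $G$ denotes, here and below, a standard Gaussian vector independent of everything else. If $Y$ is an independent copy of $X$, the Shannon--Stam inequality~\cite{S} places the entropy of $(X+Y)/\sqrt2$ between these two numbers. An \emph{entropy jump} is the statement that it covers a definite fraction of the distance from $\Ent(X)$ to $\Ent(G)$.

Such a statement needs a hypothesis, and the usual one is a spectral gap. We say that $X$ satisfies a Poincar\'e inequality with constant $c>0$ if
\begin{equation}\label{P}
c\,\Var s(X)\le \E|\nabla s(X)|^2
\end{equation}
for all smooth compactly supported $s$. By truncation and mollification, \eqref{P} then holds for every $C^1$ function with $\E s(X)^2<\infty$. The choice $s(x)=x_1$ shows that $c\le1$ for isotropic $X$.

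For $d=1$, Ball, Barthe and Naor~\cite{BBN} obtained the fraction $\frac{c}{2(1+c)}$, and Johnson and Barron~\cite{JB} obtained $\frac{c}{2+c}$ by a method of $L^2$ projections. The latter method was carried over to $\R^d$ by Deng, Wang and Xu~\cite{DWX}, with the dimension-dependent fraction $\frac{c}{2d+c}$. The first dimension-free result is due to Ball and Nguyen~\cite{BN}, who proved the fraction $\frac{c}{4(1+c)}$ for \emph{log-concave} $X$. Eldan and Mikulincer~\cite{EM} treated log-concave vectors by stochastic calculus, with a fraction of order $c^3$. Bizeul~\cite{Bi} streamlined the argument of~\cite{BN} and extended it to summands with different laws and to the Fisher information. His proof, which gives $c/8$, is the simplest dimension-free one that we know of.

We prove the following statement. An isotropic log-concave vector has a bounded density, hence finite entropy, so it contains the main theorem of~\cite{BN}.

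\begin{theorem}\label{main}
Let $X$ be an isotropic random vector in $\R^d$ with finite entropy which satisfies~\eqref{P}, and let $Y$ be an independent copy of $X$. Then
$$\Ent\Big(\frac{X+Y}{\sqrt2}\Big)-\Ent(X)\ \ge\ \frac{c}{2(1+c)}\,\big(\Ent(G)-\Ent(X)\big).$$
\end{theorem}

To our knowledge, a dimension-free bound under these hypotheses was not known before.

The proofs in~\cite{BN,Bi} work with the second derivative of entropy along the Ornstein--Uhlenbeck semigroup. They require the $\Gamma_2$ formula for this derivative, a matrix inequality for the Hessian of the logarithm of a marginal, Pr\'ekopa's theorem in order to square that inequality, and the exponential decay of relative Fisher information. None of these is used here. We compare the Fisher informations of $X$ and $(X+Y)/\sqrt2$ directly, by integration by parts, Bessel's inequality and~\eqref{P}, and then integrate once along the semigroup.

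The framework is that of Johnson and Barron~\cite{JB}. From them we take the idea of writing the drop in information as the squared norm of a residual, testing the residual against the score of $Y$, and applying~\eqref{P} to an averaged score $g$ minus a linear function. In~\cite{DWX} the test is done by the Cauchy--Schwarz inequality, which costs the whole trace of the Fisher information matrix. Our contribution consists of two observations. If this matrix is diagonal, Bessel's inequality charges the partial derivative $\partial_k g$ only the $k$-th eigenvalue. And since $g$ is a gradient, $\partial_k g$ equals $\nabla g_k$, to which~\eqref{P} applies. Each eigenvalue then cancels separately, as the Fisher information does in dimension one. (The symmetry of a Hessian is also combined with~\eqref{P} in~\cite{EM}, in a different setting.)

Section~\ref{sec:facts} collects standard facts about scores and the semigroup. Section~\ref{sec:info} contains the inequality for Fisher information, and Theorem~\ref{main} is deduced from it in Section~\ref{sec:proof}. Section~\ref{sec:clt}, which is not needed for Theorem~\ref{main}, deals with sums of $n$ copies.

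\section{Standard facts on scores and the Ornstein--Uhlenbeck semigroup}\label{sec:facts}

Call a random vector $V$ \emph{smoothed} if it has the law of $W+bG$, where $b>0$ and $\E|W|^2<\infty$. Its density $f$ is then smooth and positive. Its \emph{score} (note the sign) and its \emph{Fisher information} are
$$\rho=-\nabla\log f,\qquad J(V)=\E|\rho(V)|^2 .$$
Call a $C^1$ map $v$ on $\R^d$ \emph{moderate} if $|v(x)|\le C(1+|x|)$ and $|\nabla v(x)|\le C(1+|x|^2)$ for some $C$. By dominated convergence, if $v$ is moderate and $\E|V|^2<\infty$, then $x\mapsto\E v(x+V)$ is moderate and can be differentiated under the expectation. The next lemma justifies every integration by parts in the paper; growth bounds of this kind are well known, see for instance~\cite{PW}.

\begin{lemma}\label{lem:ibp}
The score $\rho$ of a smoothed vector $V$ is moderate, and for every moderate~$v$,
\begin{equation}\label{ibp}
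\E\big[v(V)\rho_k(V)\big]=\E\,\partial_kv(V),\qquad k=1,\dots,d.
\end{equation}
\end{lemma}

\begin{proof}
We have $f(x)=\E\gamma(x-W)$, where $\gamma$ is the density of $bG$. Since $\gamma(z)$ is a decreasing function of $|z|$, Chebyshev's association inequality gives
$$\E\big[|x-W|^m\gamma(x-W)\big]\le f(x)\,\E|x-W|^m,\qquad m=1,2.$$
Hence $|\nabla f|/f\le C(1+|x|)$ and $|\Hess f|/f\le C(1+|x|^2)$. As $\nabla\rho=\rho\otimes\rho-(\Hess f)/f$, the score is moderate. Therefore $vf$ and $\partial_k(vf)=(\partial_kv-v\rho_k)f$ are both integrable, so the latter has integral zero.
\end{proof}

Taking $v=1$, $v=x_j$ and $v=\rho_k$ in~\eqref{ibp}, we get
\begin{equation}\label{moments}
\E\rho(V)=0,\qquad \E\big[V_j\rho_k(V)\big]=\delta_{jk},\qquad J(V)=\E\dv\rho(V).
\end{equation}
In particular $J(V)-d=\E|\rho(V)-V|^2\ge0$ when $V$ is also isotropic.

Now let $X$ be isotropic. For $t>0$, its Ornstein--Uhlenbeck evolute
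$$X(t)=e^{-t}X+\sqrt{1-e^{-2t}}\,G$$
is isotropic and smoothed. If $X$ has finite entropy, de Bruijn's identity (see~\cite{Ba,CS}) reads
\begin{equation}\label{dB}
\Ent(G)-\Ent(X)=\int_0^\infty\big(J(X(t))-d\big)\,dt .
\end{equation}
We also need the following fact, which is used in the same way in~\cite{BBN,JB,BN}.

\begin{lemma}\label{lem:gap}
If $X$ is isotropic and satisfies~\eqref{P}, then $X(t)$ satisfies~\eqref{P} with the same constant.
\end{lemma}

\begin{proof}
Write $\Var s(X(t))=\E\Var\big(s(X(t))\,|\,G\big)+\Var\E\big[s(X(t))\,|\,G\big]$. Apply~\eqref{P} to the first term, and the Gaussian Poincar\'e inequality (with constant $1$) and Jensen's inequality to the second. The sum is at most $\big(e^{-2t}/c+1-e^{-2t}\big)\,\E|\nabla s(X(t))|^2$, and the factor in front is at most $1/c$ because $c\le1$.
\end{proof}

\section{A result for the Fisher information of a sum}\label{sec:info}

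\begin{theorem}\label{info}
Let $X$ be a smoothed isotropic random vector satisfying~\eqref{P}, let $Y$ be an independent copy of $X$, and put $Z=(X+Y)/\sqrt2$. Then
$$J(X)-J(Z)\ge\frac{c}{2(1+c)}\,\big(J(X)-d\big).$$
\end{theorem}

\begin{proof}
The vector $Z$ is smoothed as well. Let $\rho$ and $\tau$ be the scores of $X$ and $Z$. The statement is invariant under rotations, so we may assume that the Fisher information matrix of $X$ is diagonal:
$$\E\big[\rho_j(X)\rho_k(X)\big]=\lambda_k\delta_{jk}.$$
Then $J(X)=\sum_k\lambda_k$, and $\lambda_k\ge1$ because $\E[X_k\rho_k(X)]=\E X_k^2=1$. Set
$$u(z)=\sqrt2\,\tau\big(z/\sqrt2\big),\qquad R(x,y)=\rho(x)+\rho(y)-u(x+y),\qquad g(x)=\E\,u(x+Y).$$

We first recall the identity behind the Blachman--Stam inequality~\cite{S,Bl}. By~\eqref{ibp} and~\eqref{moments}, both $\E[u(X+Y)\cdot\rho(X)]$ and $\E[u(X+Y)\cdot\rho(Y)]$ are equal to $\E\dv\tau(Z)=J(Z)$. Expanding the square gives
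\begin{equation}\label{stam}
\E|R(X,Y)|^2=2J(X)-4J(Z)+2J(Z)=2\big(J(X)-J(Z)\big).
\end{equation}

Next, fix $x$ and compute the coefficients of $R(x,Y)$ along the orthonormal system
$$1,\quad \rho_1(Y)/\sqrt{\lambda_1},\quad\dots,\quad\rho_d(Y)/\sqrt{\lambda_d}.$$
The first is $\E R(x,Y)=\rho(x)-g(x)$. For the others, note that $\partial_ku_j=\partial_ju_k$, because $u$ is a gradient. So~\eqref{ibp} yields
\begin{equation}\label{swap}
\E\big[R_j(x,Y)\rho_k(Y)\big]=\lambda_k\delta_{jk}-\E\,\partial_ku_j(x+Y)=\lambda_k\delta_{jk}-\partial_jg_k(x)=\partial_js_k(x),
\end{equation}
where $s_k(x)=\lambda_kx_k-g_k(x)$. Bessel's inequality for $R_j(x,Y)$, summed over $j$, is therefore
\begin{equation}\label{bessel}
\E|R(x,Y)|^2\ge|\rho(x)-g(x)|^2+\sum_{k=1}^d\frac{|\nabla s_k(x)|^2}{\lambda_k}.
\end{equation}

Finally, average~\eqref{bessel} over $x=X$. Each $s_k$ is moderate, and $\E s_k(X)=-\sqrt2\,\E\tau_k(Z)=0$. Hence~\eqref{stam} and~\eqref{P} give
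$$2\big(J(X)-J(Z)\big)\ge\sum_{k=1}^d\E\Big[\big(\rho_k(X)-g_k(X)\big)^2+\frac c{\lambda_k}\big(\lambda_kX_k-g_k(X)\big)^2\Big].$$
The inequality $a^2+\theta b^2\ge\frac{\theta}{1+\theta}(a-b)^2$, valid for $\theta>0$, eliminates $g_k$. With $\theta=c/\lambda_k$, and using~\eqref{moments} and $\lambda_k\ge1$, we find that the $k$-th term is at least
$$\frac{c}{c+\lambda_k}\,\E\big(\rho_k(X)-\lambda_kX_k\big)^2=\frac{c\,\lambda_k}{c+\lambda_k}\,(\lambda_k-1)\ge\frac{c}{1+c}\,(\lambda_k-1).$$
Summing over $k$ proves the theorem.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

The vector $Z=(X+Y)/\sqrt2$ is isotropic. Its entropy is finite, being at least $\Ent(X/\sqrt2)$. Its evolute $Z(t)$ has the law of the normalized sum of two independent copies of $X(t)$. By Lemma~\ref{lem:gap}, Theorem~\ref{info} applies to $X(t)$ for every $t>0$. Using~\eqref{dB} for $X$ and for $Z$, we conclude that
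\begin{align*}
\Ent(Z)-\Ent(X)&=\int_0^\infty\big(J(X(t))-J(Z(t))\big)\,dt\\
&\ge\frac{c}{2(1+c)}\int_0^\infty\big(J(X(t))-d\big)\,dt=\frac{c}{2(1+c)}\big(\Ent(G)-\Ent(X)\big).
\end{align*}
The proof of Theorem~\ref{main} is complete.\qed

\section{Links with the central limit theorem}\label{sec:clt}

The same two observations remove the dimension from the bound of~\cite{JB,DWX} for sums of many copies.

\begin{theorem}\label{clt}
Let $X$ be as in Theorem~\ref{main}, let $X^{(1)},\dots,X^{(n)}$ be independent copies of $X$ with $n\ge2$, and put $Z=(X^{(1)}+\dots+X^{(n)})/\sqrt n$. Then
$$\Ent(G)-\Ent(Z)\le\frac{2}{2+c(n-1)}\,\big(\Ent(G)-\Ent(X)\big).$$
\end{theorem}

For $d=1$ this is due to Johnson and Barron~\cite{JB}; see also~\cite{ABBN}. In~\cite{DWX} it is proved with $c/d$ in place of $c$. The case $n=2$ improves the fraction in Theorem~\ref{main} to $\frac c{2+c}$. For log-concave $X$, the recently announced proofs of the Kannan--Lov\'asz--Simonovits conjecture (see for instance~\cite{BK,BKL}) allow one to take $c$ universal. The factor in Theorem~\ref{clt} is then at most $C/n$ with $C$ universal, an estimate proposed by Maitre~\cite{M}.

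\begin{proof}
Put $\delta=J(X)-d$ and $\delta_n=J(Z)-d$. As in Section~\ref{sec:proof}, it is enough to show that $\big(1+\frac{c(n-1)}2\big)\delta_n\le\delta$ when $X$ is smoothed. We follow the plan of~\cite{JB}. Take $\rho$ and $\lambda_k$ as in Section~\ref{sec:info}, let $\tau$ be the score of $Z$, and set $u(z)=\sqrt n\,\tau(z/\sqrt n)$ and
\begin{align*}
g(x)&=\E\,u\big(x+X^{(2)}+\dots+X^{(n)}\big),\\
w(x,y)&=\E\,u\big(x+y+X^{(3)}+\dots+X^{(n)}\big)-g(x)-g(y).
\end{align*}
We have $\E g(X)=0$ and $\E w(x,Y)=0$. So the vectors $g(X^{(i)})$ and $w(X^{(i)},X^{(l)})$, $i<l$, are pairwise orthogonal in $L^2$; they are the terms of orders one and two in the Hoeffding decomposition~\cite{H} of $\sqrt n\,\tau(Z)$. Consequently
\begin{equation}\label{hoeff}
\delta_n\ge\big(\E|g(X)|^2-d\big)+\frac{n-1}2\,\E|w(X,Y)|^2 .
\end{equation}

By exchangeability and~\eqref{moments}, $\E[g_k(X)X_k]=\E[\tau_k(Z)Z_k]=1$. By~\eqref{ibp},
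$$\beta_k:=\E\big[g_k(X)\rho_k(X)\big]=\E\,\partial_kg_k(X)=\E\,\partial_k\tau_k(Z),$$
so that $\sum_k(\beta_k-1)=\delta_n$. Thus $\delta_n=\E[(g(X)-X)\cdot(\rho(X)-X)]$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{first}
\delta_n^2\le\delta\,\big(\E|g(X)|^2-d\big).
\end{equation}

Now let $r_k(x)=g_k(x)-x\cdot\E\nabla g_k(X)$, which satisfies $\E r_k(X)=0$. As in~\eqref{swap}, integration by parts and the symmetry of $\nabla u$ give $\E[w(x,Y)\rho_k(Y)]=\nabla r_k(x)$. By Bessel's inequality and~\eqref{P},
$$\E|w(X,Y)|^2\ge c\sum_{k=1}^d\frac{\E\,r_k(X)^2}{\lambda_k}.$$
Moreover $\E[r_k(X)\rho_k(X)]=0$ and $\E[r_k(X)X_k]=1-\beta_k$, while $\rho_k(X)/\lambda_k-X_k$ has second moment $(\lambda_k-1)/\lambda_k$. Hence
$$\beta_k-1=\E\Big[r_k(X)\Big(\frac{\rho_k(X)}{\lambda_k}-X_k\Big)\Big]\le\sqrt{\lambda_k-1}\,\sqrt{\frac{\E\,r_k(X)^2}{\lambda_k}} .$$
Summing over $k$ and using the Cauchy--Schwarz inequality once more, we obtain
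\begin{equation}\label{second}
c\,\delta_n^2\le\delta\;\E|w(X,Y)|^2 .
\end{equation}
Multiply~\eqref{hoeff} by $\delta$ and insert~\eqref{first} and~\eqref{second}. This gives $\delta\,\delta_n\ge\big(1+\frac{c(n-1)}2\big)\delta_n^2$, and the claim follows since $\delta$ and $\delta_n$ are nonnegative.
\end{proof}

\end{document}
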